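\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The universal invariant of the affine group as a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020MSC: 57K16, 57K14, 57K10}

\begin{document}

\begin{abstract}
Let $\mB_1=\C[a^{\pm1},b]$ be the Hopf algebra of regular functions on the group of affine transformations of the complex line. Kashaev showed that its universal invariant takes the value $\Delta_K(a)^{-1}$ on a long knot $K$, where $\Delta_K$ is the normalised Alexander polynomial. We give a short proof that uses only finite dimensional modules. Cauchy's formula turns the invariant into a residue whose single pole is the constant colouring of a knot diagram, and the Jacobian at this pole is a minor of the Alexander matrix.
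\end{abstract}

\maketitle

\section{Introduction}

A universal knot invariant~\cite{Law,Resh,Oht} collects in one element the quantum invariants that come from all modules over a Hopf algebra. For long knots, Kashaev~\cite{K1} constructed such an invariant $Z_H$ from any Hopf algebra $H$ with invertible antipode. Its values lie in the convolution algebra $(D(H)^o)^*$, where $D(H)$ is the quantum double and $(\cdot)^o$ denotes the restricted dual.

This note concerns the commutative Hopf algebra $\mB_1=\C[a^{\pm1},b]$ in which $a$ is group-like and $b$ has co-product $a\otimes b+b\otimes1$. In the double $D(\mB_1)$, the element $a$ is central, and there are primitive elements $\phi,\psi$ of the dual such that
\begin{equation}\label{eq:rel}
[\psi,b]=b,\qquad [\psi,\phi]=-\phi,\qquad [b,\phi]=a-1 .
\end{equation}
The universal R-matrix is
\begin{equation}\label{eq:R}
R=(1\otimes a)^{\psi\otimes1}e^{\phi\otimes b}
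=\sum_{m,n\ge0}\binom{\psi}{m}\frac{\phi^n}{n!}\otimes(a-1)^mb^n .
\end{equation}
Let $\Delta_K$ be the Alexander polynomial of $K$, normalised by $\Delta_K(1)=1$ and $\Delta_K(t)=\Delta_K(t^{-1})$. Our aim is a simple proof of the following statement, conjectured in~\cite{K1} and established in~\cite{K2}.

\begin{theorem}[Kashaev]\label{thm-1}
For every long knot $K$, one has $Z_{\mB_1}(K)=\Delta_K(a)^{-1}$.
\end{theorem}

The proof in~\cite{K2} determines the centre of $D(\mB_1)$, passes to an infinite dimensional representation on holomorphic functions, evaluates a closed braid by Gaussian integration over coherent states, and ends with a formula for $\Delta_K$ in terms of the Burau matrix. Closely related computations were made by Rozansky~\cite{Roz} for the coloured Jones polynomials, by Rosso~\cite{Ros} with a Koszul resolution, and by Bar-Natan and Dancso~\cite{BD} for w-knots. The nearest recent work is that of Bar-Natan and van der Veen~\cite{BV1} and of Bosch~\cite{Bos}, where universal invariants of the Heisenberg algebra are computed by normal ordering and a contraction theorem for Gaussians.

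Our argument takes place in an arbitrary finite dimensional module, which is where $Z_{\mB_1}$ is defined. It needs no auxiliary representation, normal ordering or braids, and it does not use the centrality of the invariant. We write each crossing as
\begin{equation*}
\Res_x\,(a^\psi e^{x\phi})^{\pm1}\otimes(x-b)^{-1}
\end{equation*}
and move all the denominators to one end of the knot. They become the linear equations for a colouring of the diagram, and Cauchy's formula then returns the reciprocal of their determinant.

The ingredients have known sources. Carrying group elements along a long knot to form partial longitudes is the mechanism of Eisermann's colouring polynomials for finite groups~\cite{Eis}; see also the rack R-matrices of~\cite{K1}. Lemma~\ref{lem:res}, which takes the place of Gaussian integration, is the affine case of the Jacobi--Good inversion formula~\cite{G1}, from which Good deduced MacMahon's Master theorem~\cite{G2}. Our contribution is the residue form of the crossing, which joins these two ideas.

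To describe the determinant, we call a long knot diagram $\Gamma$ \emph{normal}, as in~\cite{K1}, if all its local maxima and minima are traversed from right to left. Number the crossings $1,\dots,N$ in the order in which their underpasses are met. The underpasses cut $\Gamma$ into arcs $0,\dots,N$. Let $s_k=\pm1$ be the sign of the $k$-th crossing, and let $o(k)$ be the arc that passes over it. Define $N\times N$ matrices $T,Q,O$ over $\Z[t^{\pm1}]$ by their action on a column $z=(z_1,\dots,z_N)^\top$:
\begin{equation}\label{eq:TQO}
(Tz)_k=z_k-t^{s_k}z_{k-1},\qquad (Qz)_k=(1-t^{s_k})z_k,\qquad (Oz)_k=z_{o(k)},
\end{equation}
where $z_0:=0$. Note that $T$ is triangular with $\det T=1$.

\begin{theorem}\label{thm-2}
If $\Gamma$ is a normal diagram of $K$ with writhe zero, then
\begin{equation*}
\det(I-OT^{-1}Q)=\Delta_K(t).
\end{equation*}
\end{theorem}

Up to a unit, this is the classical computation of $\Delta_K$ from a Wirtinger presentation. Similar determinants appear in~\cite{BD} and, with their normalisation, in~\cite{BV2}. We include a proof, in which the unit is fixed by a case of Whitney's formula for the rotation number~\cite{Wh}.

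\subsection*{Outline}
Section~\ref{sec:def} recalls the definition of the invariant and rewrites it as a product along the knot. Section~\ref{sec:res} contains the residue formula, and Section~\ref{sec:R} expresses the R-matrix as a residue. Theorem~\ref{thm-1} is proved in Section~\ref{sec:thm1}. It uses Theorem~\ref{thm-2}, whose independent proof is in Section~\ref{sec:thm2}.

\section{The universal invariant as a product along the knot}\label{sec:def}

Let $V$ be a finite dimensional $D(\mB_1)$-module. We use the same letters for elements of the algebra and for their images in $\End V$. By~\eqref{eq:rel}, the operators $b$ and $\phi$ shift the generalised eigenvalues of $\psi$ by $\pm1$, so they are nilpotent. So is $a-1$, since each power $(a-1)^k=[b,\phi(a-1)^{k-1}]$, $k\ge1$, is traceless. Thus~\eqref{eq:R} is a finite sum on $V\otimes V$. Put $r=RP$, where $P$ exchanges the two factors.

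The invariant $J_r(K)\in\End V$ is defined in~\cite{K1} as the Reshetikhin--Turaev value of a normal diagram $\Gamma$ of $K$ with writhe zero; such a diagram is obtained from any other by adding curls. The rules are as follows.
\begin{itemize}
\item Upward and downward strands carry $V$ and $V^*$. Maxima and minima carry the evaluation and the co-evaluation.
\item A crossing of sign $s$ whose strands both point up carries $r^s$. If they both point left, or both point down, it carries the corresponding partial transpose $\widetilde{r^{s}}$, or the transpose of $r^s$.
\item A crossing of sign $s$ whose strands both point right carries $(\widetilde{r^{-s}})^{-1}$.
\end{itemize}
The space $D(\mB_1)^o$ is spanned by the matrix coefficients of all such modules $V$, and $Z_{\mB_1}(K)$ is the linear form that sends each of them to the corresponding coefficient of $J_r(K)$. Theorem~\ref{thm-1} is therefore the assertion that
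\begin{equation}\label{eq:goal}
J_r(K)=\Delta_K(a)^{-1}\quad\text{in }\End V\text{ for every }V.
\end{equation}
The inverse exists because $a-1$ is nilpotent and $\Delta_K(1)=1$. From now on $V$ and $\Gamma$ are fixed.

The next lemma is the familiar bead description of a universal invariant~\cite{Law,Oht}. No balancing element occurs in it because $\mB_1$ is commutative.

\begin{lemma}\label{lem:beads}
At each crossing of $\Gamma$, of sign $s$, write $R^s=\sum\alpha\otimes\beta$, and place $\alpha$ on the underpass and $\beta$ on the overpass. Multiply these operators from right to left in the order in which they are met along the knot. The sum of the resulting products is $J_r(K)$.
\end{lemma}

\begin{proof}
In a basis of $V$, the extrema contribute Kronecker symbols. It is thus enough to show that each crossing has the weight $\sum\alpha_{ij}\beta_{kl}$, where $j,l$ are the incoming and $i,k$ the outgoing indices of the underpass and the overpass respectively. For upward crossings this says that $r=RP$ and $r^{-1}=PR^{-1}$, and transposition does not alter the weights.

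For a rightward crossing, we must check that the proposed weight is inverse to $\widetilde{r^{-s}}$. Write $R^{-s}=\sum\alpha'\otimes\beta'$. When the two crossings are stacked, the two strands run through them in opposite orders, so for one order of stacking the composite is a partial transpose of $\sum\alpha\alpha'\otimes\beta'\beta$. As $\beta$ and $\beta'$ come from the commutative algebra $\mB_1$, this sum is $R^sR^{-s}=1\otimes1$.
\end{proof}

\section{A residue formula}\label{sec:res}

Let $A$ be a commutative ring and $E$ a right $A$-module. For a Laurent polynomial in $x$, let $\Res_x$ be the coefficient of $x^{-1}$. If $u\in A$ is nilpotent, then $(x-u)^{-1}=\sum_{n\ge0}u^nx^{-n-1}$ is a Laurent polynomial, and Cauchy's formula holds:
\begin{equation}\label{eq:cauchy}
\Res_x f(x)(x-u)^{-1}=f(u)\qquad\forall f\in E[x].
\end{equation}
In several variables we write $\Res:=\Res_{x_1}\cdots\Res_{x_N}$.

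\begin{lemma}\label{lem:res}
Let $b\in A$ be nilpotent, and let $M$ be an $N\times N$ matrix over $A$ such that all entries of $M-I$ are nilpotent. Put $\ell_k=\sum_jM_{kj}(x_j-b)$. Then
\begin{equation*}
\Res f\,\ell_1^{-1}\cdots\ell_N^{-1}=f(b,\dots,b)\,(\det M)^{-1}\qquad\forall f\in E[x_1,\dots,x_N].
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Since $\ell_k-x_k$ is nilpotent, $\ell_k$ is invertible, and $\ell_k^{-1}$ contains negative powers of $x_k$ only. Hence $f\ell_1^{-1}\cdots\ell_{N-1}^{-1}$ is a polynomial in $x_N$. Moreover,
\begin{equation*}
\ell_N=M_{NN}(x_N-u),\qquad u:=b-M_{NN}^{-1}\sum_{j<N}M_{Nj}(x_j-b),
\end{equation*}
and $u$ is nilpotent. By~\eqref{eq:cauchy}, taking $\Res_{x_N}$ amounts to substituting $x_N=u$ in that polynomial and dividing by $M_{NN}$. The substitution turns $\ell_1,\dots,\ell_{N-1}$ into the forms attached to the matrix $M'_{kj}=M_{kj}-M_{kN}M_{NN}^{-1}M_{Nj}$, $k,j<N$, which again satisfies the hypothesis. It remains to note that $\det M=M_{NN}\det M'$ and $u(b,\dots,b)=b$.
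\end{proof}

\section{The R-matrix as a residue}\label{sec:R}

Let $A\subset\End V$ be the commutative algebra generated by $a^{\pm1}$ and $b$, and put $t=a^{-1}$. With $a^\psi=\sum_m\binom{\psi}{m}(a-1)^m$, define
\begin{equation*}
g(x):=a^\psi e^{x\phi},\qquad g(x)^{-1}=e^{-x\phi}a^{-\psi}.
\end{equation*}
Both are polynomials over $\End V$ in a central indeterminate $x$.

Since $a$ is central, the product in Lemma~\ref{lem:beads} does not change if the powers of $a-1$ in $R^{s}$ are moved from the second tensor factor to the first. This move turns $R^s$ into $\sum_ng_{s,n}\otimes b^n$, where $g(x)^s=\sum_ng_{s,n}x^n$. So in Lemma~\ref{lem:beads} we may replace $R^s$ by
\begin{equation}\label{eq:Rres}
\Res_x\,g(x)^s\otimes(x-b)^{-1}.
\end{equation}

The relations~\eqref{eq:rel} give $b\,a^\psi=a^\psi\,tb$ and $b\,e^{x\phi}=e^{x\phi}(b+(a-1)x)$. Together they say that $(b-x)g(x)=t\,g(x)(b-x)$, whence
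\begin{equation}\label{eq:comm}
b\,g(x)^s=g(x)^s\bigl(t^sb+(1-t^s)x\bigr),\qquad s=\pm1.
\end{equation}

\section{Proof of Theorem~\ref{thm-1}}\label{sec:thm1}

Use~\eqref{eq:Rres} at the $k$-th crossing with its own indeterminate $x_k$. Then $J_r(K)=\Res\Pi$, where $\Pi$ is the product along the knot, from right to left, of the factors $g(x_k)^{s_k}$ at the underpasses and $(x_k-b)^{-1}$ at the overpasses.

Starting from $L_0=1$ and $y_0=b$, define
\begin{equation}\label{eq:y}
L_k=g(x_k)^{s_k}L_{k-1},\qquad y_k=t^{s_k}y_{k-1}+(1-t^{s_k})x_k .
\end{equation}
The $y_j$ are nilpotent elements of $A[x_1,\dots,x_N]$. By~\eqref{eq:comm} and induction we have $bL_j=L_jy_j$, and therefore
\begin{equation*}
(x_k-b)^{-1}L_j=L_j(x_k-y_j)^{-1}.
\end{equation*}
The underpass factors standing to the right of $(x_k-b)^{-1}$ in $\Pi$ are exactly those of $L_{o(k)}$. Moving the overpass factors to the right, in the order in which they are met, we obtain
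\begin{equation*}
J_r(K)=\Res\,L_N\prod_{k=1}^N(x_k-y_{o(k)})^{-1}.
\end{equation*}

Let $X$ and $Y$ be the columns with entries $x_k-b$ and $y_k-b$, $1\le k\le N$. As $y_0-b=0$, the recursion~\eqref{eq:y} reads $TY=QX$ in the notation~\eqref{eq:TQO}. The denominators $x_k-y_{o(k)}$ are thus the entries of
\begin{equation*}
X-OY=MX,\qquad M:=I-OT^{-1}Q .
\end{equation*}
All entries of $M-I$ are divisible by $1-t$, so they are nilpotent. Lemma~\ref{lem:res}, with $E=\End V$, gives
\begin{equation*}
J_r(K)=L_N(b,\dots,b)\,(\det M)^{-1},
\end{equation*}
where the powers of $b$ are placed to the right of the coefficients of $L_N$. This substitution can be made by first setting all the $x_k$ equal to one indeterminate $x$. Since the writhe is zero,
\begin{equation*}
L_N(x,\dots,x)=g(x)^{s_1+\dots+s_N}=1 .
\end{equation*}
By Theorem~\ref{thm-2}, $\det M=\Delta_K(a^{-1})=\Delta_K(a)$. This proves~\eqref{eq:goal}.\qed

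\section{Proof of Theorem~\ref{thm-2}}\label{sec:thm2}

Here $t$ is again an indeterminate. Put $d(t)=\det(I-OT^{-1}Q)$. From $\det T=1$ and the identity $\det(I-BC)=\det(I-CB)$, we get $d(t)=\det(T-QO)$.

The knot group has the Wirtinger presentation
\begin{equation*}
\bigl\langle\,\mu_0,\dots,\mu_N\ \big|\ \mu_k=\mu_{o(k)}^{s_k}\,\mu_{k-1}\,\mu_{o(k)}^{-s_k},\ 1\le k\le N\,\bigr\rangle .
\end{equation*}
Its Alexander matrix, formed by the abelianised Fox derivatives of the relations, has as its $k$-th row the coefficients of $z_k-t^{s_k}z_{k-1}-(1-t^{s_k})z_{o(k)}$. The rows have sum zero, so all the $N\times N$ minors agree up to sign. By the classical definition of the Alexander polynomial~\cite{CF}, they equal $\Delta_K(t)$ up to a unit of $\Z[t^{\pm1}]$. Deleting the column of $\mu_0$ leaves $T-QO$, so
\begin{equation*}
d(t)=\pm t^m\Delta_K(t)\quad\text{for some }m\in\Z .
\end{equation*}

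At $t=1$ we have $Q=0$, so $d(1)=1$ and the sign is $+$. The symmetry of $\Delta_K$ gives $\Delta_K'(1)=0$, so $m=d'(1)$. Now $Q'(1)=-\operatorname{diag}(s_k)$, and the $(j,k)$ entry of $T(1)^{-1}$ is $1$ for $j\ge k$ and $0$ otherwise. Hence
\begin{equation*}
m=-\operatorname{tr}\bigl(OT(1)^{-1}Q'(1)\bigr)=\sum_{k:\ o(k)\ge k}s_k .
\end{equation*}
This is the sum of the signs of the crossings first met as underpasses. Let $\bar m$ be the sum of the signs of the others. The writhe is $m+\bar m=0$, so it suffices to show that $m=\bar m$.

For a point $p$ of $\Gamma$, put $\epsilon(p)=1$ or $-1$ according as the knot goes up or down at $p$. For a generic height $h$, let $F(h)=\sum\epsilon(p)\epsilon(q)$, summed over the pairs of points of $\Gamma$ at height $h$ such that $p$ both precedes $q$ along the knot and lies to the left of $q$. Then $F(h)=0$ for large $|h|$. We follow $F$ as $h$ increases.

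At an extremum, two points with opposite $\epsilon$ appear or disappear. They are adjacent both on the horizontal line and along the knot, so their contributions with any third point cancel. The pair itself is not counted, because $\Gamma$ is normal. Thus $F$ does not change.

At the $k$-th crossing, only the pair on the two crossing strands is affected. Let $v$ and $v'$ be the tangent vectors of the earlier and the later passage. Then $F$ changes by $-\operatorname{sgn}\det(v,v')$: this is clear if both strands go up, and reversing a strand negates both quantities. Since $s_k=\operatorname{sgn}\det(v_{\mathrm{over}},v_{\mathrm{under}})$, the change is $s_k$ if the underpass comes first and $-s_k$ otherwise.

The total change of $F$ is therefore $m-\bar m$, and it is zero. Hence $m=0$ and $d(t)=\Delta_K(t)$.\qed

\end{document}
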